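# Global broadband synchronization of coupled multimode oscillators with time-delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract**

The global dynamics of strongly detuned delayed-feedback oscillators is studied analytically. A single oscillator with a saturating amplifier, whose delay is not shorter than the relaxation time of its filter, is proved to tend to zero or to one single-frequency regime at every gain below the second mode threshold. This bound is sharp, and the result extends to a cubic amplifier under an explicit condition. For any number of coupled oscillators with large frequency mismatch, global amplitude death and global broadband synchronization are then established. For two oscillators, both boundaries of the synchronization band are found. The lower one differs from the previously proposed linear stability curve by an explicit term inversely proportional to the mismatch.

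## 1. Introduction

Many microwave and optical oscillators consist of an amplifier, a filter and a delay line closed into a ring. Such a ring has infinitely many eigenmodes, so local stability of one regime does not exclude other attractors. Ryskin and Shigaev [1] have described its single-frequency regimes, their stability and the transition to chaos.

Dissipative coupling of detuned oscillators may suppress all oscillations, which is known as amplitude death (AD). It may also leave one oscillator driving the others. This regime, called broadband synchronization (BS), occupies a band extending to arbitrarily large mismatch. It has been studied for finite-dimensional oscillators by Ivanchenko *et al.* [2] and by Kuznetsov and Roman [3].

The closest work to ours is that of Emelianova, Emelyanov and Ryskin [4], who have found numerically a wavy BS band for two delayed-feedback oscillators. They have derived the curves on which the zero solution acquires an imaginary characteristic root, and have identified these curves with both boundaries of the band. Existence, stability and attraction of the synchronous regime are supported there by simulation.

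Other studies of locking in delay systems concern reduced models or local stability. Levy and Horowitz [5] have treated weakly coupled delay-line oscillators, and Hasan *et al.* [6] have developed a phase model of cross-injection. Yanchuk and Sieber [7] have analyzed rotating waves at large delay. Barioni *et al.* [8] have extended the master stability function to heterogeneous delay networks. Frequency conditions for global convergence to equilibria are known for control systems [9] and for delay equations [10]. We know of no global convergence theorem for the oscillations of the model in [4].

Here we prove such theorems and correct the lower boundary of the band. We combine the multipliers of Popov, O'Shea, Zames and Falb [9,11,12] with averaging [13]. These methods are classical. The new element is a multiplier, centered at the oscillation frequency, that works for every feedback phase up to the second mode threshold. Sec. 2 introduces the model, Sec. 3 treats a single oscillator, and Sec. 4 treats coupled oscillators.

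## 2. Model and basic relations

### 2.1. Single oscillator

The slow amplitude obeys

$$\dot A+\gamma A=\alpha e^{i\theta}f(A(t-\tau)),\qquad f(z)=g(|z|)\,z, \tag{1}$$

where phases are reduced to $[-\pi,\pi]$. Put $F(r)=rg(r)$. We consider two types of amplifier.

- **(S)** The map $f$ is smooth, $g(0)=1$, $g'(r)<0$ for $r>0$, and $F$ is bounded and nondecreasing. An example is $F=\tanh r$. We put $D=\mathbb C$.
- **(C)** The amplifier is cubic, $g=1-r^2$, as in [4]. We put $D=\{|z|\le2/\sqrt3\}$, where $|f|\le F_m=2/(3\sqrt3)$.

Large solutions may diverge in case (C), so a *solution* always means one that remains in $D$. If $\alpha\le3\gamma$, all initial data in $D$ have this property. A solution is *complete* if it is defined and bounded for all real $t$.

Let $\Theta(\omega)=\omega\tau+\arctan(\omega/\gamma)$. The characteristic equation $\lambda+\gamma=\alpha e^{i\theta-\lambda\tau}$ has the root $i\omega$ exactly when $\Theta(\omega)=\theta+2\pi n$ and $\alpha^2=\gamma^2+\omega^2$. At such a root, with $c=\gamma+i\omega$,

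$$\frac{d\lambda}{d\ln\alpha}=\frac{c}{1+\tau c},\qquad \operatorname{Re}\frac{c}{1+\tau c}=\frac{\gamma+\tau\alpha^2}{|1+\tau c|^2}>0 . \tag{2}$$

Thus the first two modes become unstable at

$$\alpha_{\rm I}(\theta)=\sqrt{\gamma^2+\omega_0^2},\qquad \alpha_{\rm II}(\theta)=\sqrt{\gamma^2+\sigma^2},$$

where $\Theta(\omega_0)=\theta$ and $\Theta(\sigma)=2\pi-|\theta|$. For $\alpha>\alpha_{\rm I}$ there is a *principal wave*

$$A=Re^{i(\omega_0t+\mathrm{const})},\qquad g(R)=\alpha_{\rm I}/\alpha .$$

We call the oscillator **admissible** if $\gamma\tau\ge1$ and $\alpha<\alpha_{\rm II}$. In case (C) we also require that either $\alpha\le3\gamma/2$, or $\delta=\arccos(3\gamma/2\alpha)\le|\theta|$ and

$$\cos\delta\,\bigl(1-\chi e^{-\gamma\tau}\bigr)\ge1-e^{-\gamma\tau},\qquad \chi=\max\{0,\cos(|\theta|-\delta)\}. \tag{3}$$

Decreasing $\alpha$ preserves admissibility.

### 2.2. Coupled oscillators

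Consider $N$ oscillators with fixed distinct numbers $\nu_j$ and arbitrary complex couplings:

$$\dot A_j+(\gamma_j+i\nu_j\Delta)A_j=\sum_{l=1}^NK_{jl}f(A_l(t-\tau)). \tag{4}$$

The domain $D^N$ is invariant if $\sum_l|K_{jl}|\le3\gamma_j$. The substitution $B_j=A_je^{i\nu_j\Delta t}$ gives

$$\dot B_j+\gamma_jB_j=\sum_l\tilde K_{jl}\,e^{i(\nu_j-\nu_l)\Delta t}f(B_l(t-\tau)),\qquad \tilde K_{jl}=K_{jl}e^{i\nu_l\Delta\tau}. \tag{5}$$

The $j$th *partial oscillator* is Eq. (1) with losses $\gamma_j$ and with $\alpha e^{i\theta}$ replaced by $a_je^{i\vartheta_j}=\tilde K_{jj}$. It is *active* if $a_j>\alpha_{\rm I}(\vartheta_j)$.

The pair studied in [4] is case (C) with

$$\gamma_{1,2}=\gamma,\quad \nu_{1,2}=\pm\tfrac12,\quad K_{jj}=\alpha_j(1-k)e^{i\theta},\quad K_{jl}=\alpha_jke^{i\theta}\ \ (l\ne j). \tag{6}$$

Here $a_j=\alpha_j(1-k)$ and $\vartheta_{1,2}=\theta\pm\Delta\tau/2$. Oscillator $j$ is active for

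$$k<k_j:=1-\alpha_{\rm I}(\vartheta_j)/\alpha_j .$$

## 3. Global dynamics of a single oscillator

**Theorem 1.** *Let the oscillator (1) be admissible.*

*(a) If $\alpha\le\alpha_{\rm I}$, zero is the only complete solution, and every solution tends to it.*

*(b) If $\alpha>\alpha_{\rm I}$, the principal wave is exponentially orbitally stable. Every other nonzero complete solution connects zero to this wave. Every solution tends to zero or to the orbit of the wave.*

The bound $\alpha_{\rm II}$ is sharp, because for $\alpha>\alpha_{\rm II}$ there is a second wave, with $g(R)=\alpha_{\rm II}/\alpha$.

In the proof we rescale time so that $\tau=1$ and $\gamma\ge1$. By complex conjugation we may assume $\theta\in[0,\pi]$.

### 3.1. Bound on the amplitude

**Lemma 1.** *In case (C), every complete solution satisfies $|A|\le1/\sqrt3$.*

*Proof.* Variation of constants gives $\rho:=\sup|A|\le\rho_0:=\alpha F_m/\gamma$. This settles the case $\alpha\le3\gamma/2$. Otherwise $\rho_0=1/(\sqrt3\cos\delta)$, and (3) gives $\rho_0<1$. Hence $g>0$ along the solution.

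Suppose that $\rho>1/\sqrt3$, that is, $\rho/\rho_0>\cos\delta$. Passing to a limit of time translates and rotating, we may assume $A(0)=\rho$. Then $\operatorname{Re}\dot A(0)=0$, so $\gamma\rho=\alpha\operatorname{Re}[e^{i\theta}f(A(-1))]$. It follows that $|\arg(e^{i\theta}A(-1))|<\delta$, and therefore $\operatorname{Re}A(-1)\le\chi\rho$. Integration over one delay gives

$$\rho\le e^{-\gamma}\chi\rho+(1-e^{-\gamma})\rho_0 ,$$

which contradicts (3). ∎

When studying complete solutions we may therefore replace the cubic $F$ by the constant $F_m$ for $r\ge1/\sqrt3$. In both cases $f$ is then the gradient of $V(z)=\int_0^{|z|}F(r)\,dr$. The eigenvalues $g$ and $F'$ of its Hessian lie in $[0,1]$, so $V$ is convex and $f$ is 1-Lipschitz.

### 3.2. Frequency inequality

Put $s=\alpha_{\rm II}$, $L=\omega_0+\sigma$, and

$$\mu=\frac{\sigma}{s^2+\gamma},\qquad p=1-\frac\gamma s,\qquad q=\frac\mu L+\frac p{L^2},\qquad m(x)=qx-\frac px .$$

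The function $m$ increases for $x>0$, and $m(L)=\mu$.

Concavity of $\Theta$ on $[0,\infty)$ gives $\Theta(L/2)\ge\pi>2+\arctan2\ge\Theta(2)$. Also $s^2+\gamma\ge\sigma^2+2$. Hence

$$L>4,\qquad \mu<0.36,\qquad 0<p<1,\qquad q<0.16 . \tag{7}$$

**Lemma 2.** *For real $\omega\ne\omega_0$, put $\xi=|\omega-\omega_0|$, $u=|\Theta(\omega)-\theta|$ and $h=\sqrt{\gamma^2+\omega^2}/s$. Then*

$$\cos u+m(\xi)\sin u\le h. \tag{8}$$

*Proof.* Since $1<\Theta'\le2$, we have $\xi\le u\le2\xi$. The function $\Theta'$ is even and decreases with $|\omega|$, so $u\le\theta-\Theta(\omega_0-\xi)$. The right side equals $2\pi$ at $\xi=L$ and has slope greater than 1. Therefore

$$L-\xi\le2\pi-u\qquad\text{if }\xi\le L. \tag{9}$$

As a function of $y=\Theta(\omega)$, $h$ is even and convex, because its slope $(dh/d\omega)/\Theta'$ is odd and increasing. At $y=2\pi-\theta$ it has value 1 and slope $\mu$. Since $|y|\ge|u-\theta|$, the tangent line gives

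$$h\ge1+\mu(u-2\pi). \tag{10}$$

For $0\le v\le\pi$ put $\ell(v)=1-\cos v$. The inequalities $x\cot x\le1-x^2/3$ and $x\le\tan x$ at $x=v/2$ yield

$$v\sin v\le(2-v^2/6)\,\ell,\qquad v-\sin v\le v\ell/2 .$$

*Case $u\le\pi$.* Using $m(\xi)\le m(u)$, we obtain

$$\cos u+m(\xi)\sin u\le1-p-(1-2q-p/2)\,\ell(u)\le1-p=\gamma/s\le h .$$

*Case $\pi\le u\le2\pi$.* Put $v=2\pi-u$. We claim that $\mu-m(\xi)\le0.32v$. This is clear for $\xi\ge L$. For $\xi<L$ it follows from (7), (9) and $\xi\ge\pi/2$, since $\mu-m(\xi)=(L-\xi)(q+p/(L\xi))$. By (10),

$$\cos u+m(\xi)\sin u-h\le-\ell+\mu(v-\sin v)+0.32\,v\sin v\le\ell\,\bigl[-1+0.18v+0.32(2-v^2/6)\bigr].$$

The bracket is less than $-0.2$ for all $v$.

*Case $u\ge2\pi$.* Now $\xi\ge L$ and $m(\xi)>0$. Also $h\ge1$, so $|\omega|\ge\sigma$. If $\sin u\le0$, inequality (8) is immediate. Otherwise let $v\in(0,\pi)$ be $u$ modulo $2\pi$.

Since $p\le\sigma^2/s^2$ and $\sigma\le L$, for $x\ge L$ we have

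$$m'(x)\le\frac{\mu}{L}+\frac{2p}{L^2}\le\frac{3\sigma}{Ls^2}<\frac{\sigma}{s^2}.$$

Convexity of $h$ in $\omega$ gives $h-1\ge(|\omega|-\sigma)\sigma/s^2$. Because $\xi\le L+|\omega|-\sigma$, it follows that $m(\xi)\le\mu+h-1$. Using $h-1\ge\mu v$ from (10), we find

$$h-\cos v-m(\xi)\sin v\ge\ell+\mu(v-\sin v)-\mu v\sin v\ge(1-2\mu)\ell\ge0 .\qquad∎$$

### 3.3. Energy functional

Put $Z=Ae^{-i\omega_0t}$, $c=\gamma+i\omega_0$ and $\kappa=\alpha/\alpha_{\rm I}$. Eq. (1) becomes

$$\dot Z+cZ=\kappa c\,f(Z(t-1)). \tag{11}$$

We write $\langle z,w\rangle=\operatorname{Re}\bar zw$. The next lemma does not use rotational symmetry.

**Lemma 3.** *Let $f=\nabla V$ be 1-Lipschitz, with $V$ convex on $\mathbb C$, and let $\kappa\alpha_{\rm I}<\alpha_{\rm II}$. Every complete solution of (11) satisfies $\dot Z\in L^2(\mathbb R)$ and $\dot Z(t)\to0$ as $t\to\pm\infty$. The function $H=V-\kappa|f|^2/2$ has limits along the solution at both ends. Unless $Z$ is constant, the limit at $+\infty$ is strictly larger.*

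*Proof.* We denote a convolution operator and its action on $e^{ixt}$ by the same letter. Put $Y=f(Z)$. Then $Z=GY$, where

$$G(x)=\frac{\kappa c\,e^{-ix}}{c+ix}=\frac{\alpha}{sh}\,e^{i(\theta-\Theta(\omega))},\qquad\omega=\omega_0+x .$$

Since $m$ is odd, Lemma 2 gives, for $x\neq0$,

$$\operatorname{Re}\bigl[(1+im(x))(1-G(x))\bigr]\ge1-\alpha/s>0. \tag{12}$$

By (7), $4pq<1$, so there is $b>0$ with $b-qb^2=p$. Define

$$(Jw)(t)=\int_0^\infty e^{-bt'}w(t+t')\,dt'-qw(t).$$

Then $J(x)=(b-ix)^{-1}-q$, $J(0)=p/b^2>0$, and

$$-ixJ(x)=\frac{x^2}{b^2+x^2}\,(1+im(x)). \tag{13}$$

A convex function with 1-Lipschitz gradient satisfies [14, Theorem 2.1.5]

$$V(z')\ge V(z)+\langle f(z),z'-z\rangle+\tfrac12|f(z')-f(z)|^2 .$$

Put $W=Z-Y$ and $U=V(Z)-|Y|^2/2$. The last inequality becomes

$$U(t+t')-U(t)\ge\langle Y(t),W(t+t')-W(t)\rangle .$$

Also $\dot U=\langle Y,\dot W\rangle$ almost everywhere. Integrating the inequality against $be^{-bt'}$ and subtracting $q$ times this identity gives

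$$\frac d{dt}JU\ge\Bigl\langle Y,\frac d{dt}JW\Bigr\rangle. \tag{14}$$

Now $JW=\Lambda Y$, where $\Lambda=J(G-1)$ and $\Lambda(0)=J(0)(\kappa-1)$ is real. Define $\Pi(x)=(\Lambda(0)-\Lambda(x))/(ix)$, so that $\Pi\dot Y=\Lambda(0)Y-JW$. The kernel of $\Pi$ is the primitive of a measure with zero total mass and exponential tails. It is therefore bounded and decays exponentially in both directions. By (12) and (13), for some $\varepsilon>0$,

$$\operatorname{Re}\Pi(x)\ge\frac{1-\alpha/s}{b^2+x^2}\ge\varepsilon|G(x)|^2. \tag{15}$$

The functional

$$\mathcal E=JU+\tfrac12\Lambda(0)|Y|^2-\langle Y,JW\rangle$$

is bounded along the solution. By (14), $\dot{\mathcal E}\ge\langle\dot Y,\Pi\dot Y\rangle$.

Let $v_T$ equal $\dot Y$ on $[-T,T]$ and zero elsewhere. Since $\dot Y$ is bounded and the kernel of $\Pi$ decays exponentially,

$$\int_{\mathbb R}\langle v_T,\Pi v_T\rangle\,dt\le\mathcal E(T)-\mathcal E(-T)+O(1).$$

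Plancherel's theorem and (15) bound $Gv_T$ in $L^2$ uniformly in $T$. As $Gv_T\to\dot Z$ pointwise, Fatou's lemma gives $\dot Z\in L^2$. Then $\dot Y\in L^2$ too, so $\langle\dot Y,\Pi\dot Y\rangle$ is integrable. Hence the limits $\mathcal E(\pm\infty)$ exist, and

$$\mathcal E(+\infty)-\mathcal E(-\infty)\ge\varepsilon\|\dot Z\|_{L^2}^2 .$$

The function $\dot Z$ is Lipschitz and square integrable, so it tends to zero at both ends. There $Z-\kappa Y\to0$ by (11), and consequently $\mathcal E-J(0)H(Z)\to0$. ∎

### 3.4. Proof of Theorem 1

By Lemma 3, a complete solution approaches the set $z=\kappa f(z)$ at both ends. For $\kappa\le1$ this set is $\{0\}$, so the solution is zero. For $\kappa>1$ it consists of zero and the circle $|z|=R$. We have $H(0)=0$, while on the circle

$$H=\int_0^R(g(r)-g(R))\,r\,dr>0 .$$

Every nonconstant complete solution of (11) therefore runs from zero to the circle.

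The linearization at $Z=R$ is Eq. (11) with $\kappa=1$ and with $f$ replaced by $z-\eta\operatorname{Re}z$, where $\eta=1-F'(R)/g(R)\in(0,1]$. Its characteristic function is

$$(1-S)(1-\tilde S)+\frac\eta2(S+\tilde S-2S\tilde S),\qquad S=\frac{ce^{-\lambda}}{c+\lambda},\quad\tilde S=\frac{\bar ce^{-\lambda}}{\bar c+\lambda}.$$

Lemma 3 applies to this linear equation for every $\eta\in(0,1]$. It excludes nonconstant periodic solutions, and hence nonzero imaginary roots. The root $\lambda=0$ is simple, since the derivative there is $\eta\operatorname{Re}(1+1/c)>0$.

At $\eta=0$ the zero root is double, and all other roots are stable because $\alpha_{\rm I}<\alpha_{\rm II}$. For small $\eta>0$ the second zero root moves to

$$\lambda=-\eta\,\frac{\operatorname{Re}(1+1/c)}{|1+1/c|^2}+O(\eta^2)<0 .$$

No root can cross the imaginary axis as $\eta$ increases to 1. This proves exponential orbital stability.

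Finally, the limit set of any solution consists of complete solutions. If it is not $\{0\}$, it meets the orbit of the wave, and stability gives convergence to that orbit. ∎

## 4. Synchronization at large frequency mismatch

We use three standard facts about a smooth map of a Banach space near a fixed point with compact linearization [15,16].

1. At a hyperbolic fixed point, the orbits that stay nearby converge exponentially and form the local stable manifold.
2. In general, such orbits approach orbits on a center manifold. This manifold can be chosen invariant under a circle symmetry of the map.
3. Suppose a simple pair of multipliers of modulus 1 are not roots of unity, the others lie inside the unit circle, and the first Lyapunov coefficient is negative. Then, for nearby maps, the continued fixed point attracts a neighborhood whenever the pair has modulus at most 1 (the Neimark–Sacker theorem).

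The neighborhoods can be chosen the same for all maps close to a given one in $C^r$, with $r$ large. The reduced maps depend continuously on the map.

### 4.1. Ensemble of $N$ oscillators

**Theorem 2.** *Let $\mathcal K$ be a compact set of parameters $(\gamma_j,\tilde K_{jl})$ on which all partial oscillators are admissible and $a_j\ne\alpha_{\rm I}(\vartheta_j)$. There is $\Delta_0$ such that the following holds for system (4) whenever $\Delta\ge\Delta_0$ and the parameters lie in $\mathcal K$.*

*(a) If no partial oscillator is active, every solution tends to zero.*

*(b) If exactly one is active, there is an exponentially orbitally stable solution $A_j=Z_je^{i\Omega t}$. The active amplitude tends to that of its principal wave as $\Delta\to\infty$, and the other amplitudes are $O(1/\Delta)$. Every solution tends to this orbit or to zero. Zero is a saddle whose local stable manifold has real codimension two.*

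*(c) If two or more are active, zero and all single-frequency solutions are unstable.*

*Proof.* By compactness it suffices to consider a sequence of systems with $\Delta\to\infty$ and convergent parameters, and we may pass to subsequences. We describe the state at time $t$ by

$$\varphi_j(t')=A_j(t+t')e^{i\nu_j\Delta t'},\qquad \varphi\in X=C^{1/2}([-\tau,0],\mathbb C^N).$$

*Step 1: localization.* Suppose that at most one limiting partial oscillator is active, say the first. In this step we allow the others to be at threshold. Let $\Gamma\subset X$ be the orbit of its principal wave, with the other components zero. Fix neighborhoods $\mathcal U_0$ of zero and $\mathcal U_1$ of $\Gamma$, invariant under separate rotations of the components. If no oscillator is active, take $\mathcal U_1$ empty.

We claim that, for large $\Delta$, every solution either visits $\mathcal U_1$ or eventually stays in $\mathcal U_0$.

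Suppose not. Along the sequence choose solutions that avoid $\mathcal U_1$ and lie outside $\mathcal U_0$ at arbitrarily late times, and translate such times to zero. By (5), the functions $B_j$ are uniformly bounded and uniformly Lipschitz on intervals exhausting $\mathbb R$. A subsequence converges locally in $C^{1/2}$.

By the Riemann–Lebesgue lemma, the off-diagonal terms vanish from the integrated form of (5). The limit is thus a nonzero complete solution of the uncoupled partial oscillators. By Theorem 1, its inactive components are zero and it tends to $\Gamma$. This contradicts the avoidance of $\mathcal U_1$.

*Step 2: convergence of maps.* Let $P_\Delta$ advance the state by a time $T$. Thus $(P_\Delta\varphi)_j(t')=e^{-i\nu_j\Delta T}B_j(T+t')$, where $B$ solves (5) with history $\varphi$. First take $T=\tau$. The off-diagonal contributions are multiples of

$$\int_0^te^{-\gamma_j(t-t')}e^{i(\nu_j-\nu_l)\Delta t'}w(t')\,dt',\qquad w(t')=f(\varphi_l(t'-\tau)).$$

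Shifting $t'$ by half a period bounds this integral by $O(\Delta^{-1/2})\|w\|_{C^{1/2}}$. Its Lipschitz constant is $O(\|w\|_{C^{1/2}})$. By interpolation, its $C^{1/2}$ norm is $O(\Delta^{-1/4})\|w\|_{C^{1/2}}$.

Composition with $f$ is smooth on $X$. Along a subsequence, $P_\Delta$ therefore converges to a map $P_0$, with all derivatives and uniformly on bounded sets. The map $P_0$ is the product of the time-$\tau$ maps of the partial oscillators, followed by constant rotations.

The same holds for $T\ge\tau$ with $T\to\tau$. Indeed, $B$ and its derivatives with respect to $\varphi$ are uniformly Lipschitz on $[0,2\tau]$.

*Step 3: cases (a) and (b).* Zero is a hyperbolic fixed point of $P_0$. Its unstable dimension is 0 in case (a) and 2 in case (b). Choose $\mathcal U_0$ so that orbits of $P_\Delta$ staying in it converge to zero. With Step 1, this proves (a).

Near $\Gamma$, factor out the common phase by requiring $\varphi_1(0)>0$, and denote the resulting maps by $\bar P_\Delta$ and $\bar P_0$. By Theorem 1, $\bar P_0$ has a fixed point with all multipliers inside the unit circle. Hence $\bar P_\Delta$ has a unique nearby fixed point, which attracts a neighborhood independent of $\Delta$.

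The flow commutes with $P_\Delta$ and with common rotations. By uniqueness it preserves the corresponding circle of states, so this circle is a solution $Z_je^{i\Omega t}$. Step 1 completes the convergence statement. The bounds on the inactive amplitudes follow from

$$|Z_j|\,|\gamma_j+i(\Omega+\nu_j\Delta)|\le\mathrm{const}, \tag{16}$$

which is a direct consequence of (4).

*Step 4: case (c).* By (16), the states of any sequence of single-frequency or zero solutions have a subsequence converging in $X$. The limit has at most one nonzero component, so some active oscillator has a zero component. At the limit, $DP_0$ is block diagonal, and the block of that oscillator has an eigenvalue outside the unit circle. For large $\Delta$ the monodromy operator $e^{-i\Omega\tau}DP_\Delta$ has such an eigenvalue too. ∎

### 4.2. Boundaries of the band for two oscillators

For the pair (6), the global statements extend up to the boundaries themselves. Let $k_j^{\rm lin}$ be the value of $k$ near $k_j$ at which the mode of oscillator $j$, in the linearization at zero, crosses the imaginary axis. These are the two curves obtained in [4]. Put

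$$C_j=\frac{\alpha_1\alpha_2}{\alpha_j}\,k_j^2\,\frac{w_j(2\gamma+\tau\hat a_j^2)}{\hat a_j(\gamma+\tau\hat a_j^2)},\qquad w_j=\Theta^{-1}(\vartheta_j),\quad\hat a_j=\alpha_{\rm I}(\vartheta_j).$$

**Theorem 3.** *Fix $\gamma,\tau,\theta,\alpha_1,\alpha_2$. Let $\Delta\tau$ modulo $4\pi$ range over a closed set on which $0<k_2<k_1$ and both partial oscillators are admissible at $k=k_2$. For all sufficiently large such $\Delta$ there are $k_{\rm BS}<k_{\rm AD}$ with the following properties.*

*(a) For $k_{\rm AD}\le k\le1$, every solution tends to zero.*

*(b) For $k_{\rm BS}\le k<k_{\rm AD}$, there is an orbitally asymptotically stable single-frequency solution led by oscillator 1. Every solution tends to it, to zero, or to a small single-frequency solution led by oscillator 2. The last two are unstable.*

*(c) For $k$ in an interval of fixed length below $k_{\rm BS}$, the solution led by oscillator 1 is unstable.*

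*(d) With $R^2=(k_1-k_2)/(1-k_2)$,*

$$k_{\rm AD}=k_1^{\rm lin}=k_1-\frac{C_1}\Delta+O(\Delta^{-2}),\qquad k_{\rm BS}=k_2+\frac{(1-2R^2)C_2}\Delta+O(\Delta^{-2}),$$

$$k_{\rm BS}-k_2^{\rm lin}=-\frac{2R^2C_2}{\Delta}+O(\Delta^{-2}). \tag{17}$$

If $k_2>k_1$, interchange the indices and replace $\Delta$ by $-\Delta$.

*Proof. Location of the boundaries.* For $k$ near $k_2$, seek a solution $Z_je^{i\Omega t}$ with $Z_1>0$, $\Omega=-\Delta/2+w$ and $Z_2=Q/\Delta$. Regard $\vartheta_1$ and $\vartheta_2$ as independent parameters. The equations for $(Z_1,w,Q)$ are smooth in $1/\Delta$, and at $1/\Delta=0$ they reduce to

$$\gamma+iw=a_1(1-Z_1^2)e^{i(\vartheta_1-w\tau)},\qquad -iQ=\alpha_2ke^{i(\vartheta_1-w\tau)}f(Z_1).$$

The solution with $w=w_1$ is nondegenerate, since $\Theta'>0$ and $Z_1>0$. It therefore continues smoothly. At $k=k_2$ we have $Z_1^2=R^2+O(1/\Delta)$.

Perturb this solution by $e^{i\Omega t}(u_je^{\lambda t}+\bar v_je^{\bar\lambda t})$. Then

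$$(\lambda+i\Omega+\gamma+i\nu_j\Delta)u_j=e^{-(\lambda+i\Omega)\tau}\sum_lK_{jl}\bigl[(1-2|Z_l|^2)u_l-Z_l^2v_l\bigr],$$

$$(\lambda-i\Omega+\gamma-i\nu_j\Delta)v_j=e^{-(\lambda-i\Omega)\tau}\sum_l\bar K_{jl}\bigl[(1-2|Z_l|^2)v_l-\bar Z_l^2u_l\bigr].$$

Set $\lambda+i\Omega=i\Delta/2+z$ with $z$ near $iw_2$. Put $E=e^{i\vartheta_2-z\tau}$ and $u_2=1$. The left-hand coefficients of $u_1$, $v_1$, $v_2$ are $i\Delta$, $i\Delta$, $2i\Delta$ up to bounded terms. Solving these three equations gives

$$u_1=\frac{\alpha_1kE}{i\Delta}+O(\Delta^{-2}),\qquad v_{1,2}=O(\Delta^{-2}).$$

The remaining equation is

$$z+\gamma=\alpha_2(1-k)E+\frac{\alpha_1\alpha_2k^2\,d\,E^2}{i\Delta}+O(\Delta^{-2}),\qquad d=1-2Z_1^2. \tag{18}$$

The remainder estimate also holds after differentiation in $z$ and $k$. The linearization at zero gives (18) with $d=1$.

By (2), $\operatorname{Re}z$ decreases strictly with $k$ in a fixed neighborhood of $k_2$. Define $k_{\rm BS}$ as its zero. This proves (c).

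With $c=\gamma+iw_2$, the first variation of (18) at $k=k_2$ is

$$(1+\tau c)\,\delta z=-\frac{\alpha_2c}{\hat a_2}\,\delta k+\frac{\alpha_1\alpha_2k_2^2\,d\,c^2}{i\Delta\,\hat a_2^2}.$$

We have $\operatorname{Re}[c(1+\tau\bar c)]=\gamma+\tau\hat a_2^2$ and $\operatorname{Im}[c^2(1+\tau\bar c)]=w_2(2\gamma+\tau\hat a_2^2)$. The condition $\operatorname{Re}\delta z=0$ thus gives $\delta k=d\,C_2/\Delta$. Taking $d=1-2R^2$ and $d=1$ yields the expansions of $k_{\rm BS}$ and $k_2^{\rm lin}$. Interchanging the oscillators yields that of $k_{\rm AD}:=k_1^{\rm lin}$. This proves (d).

*Global behavior.* Take a sequence with $\Delta\to\infty$, convergent phases, and $k\ge k_{\rm BS}$ converging to $k_*$. Theorem 2 applies unless $k_*$ equals the limit of $k_1$ or of $k_2$.

In these two cases one partial oscillator is at threshold. The cubic term replaces its gain $a$ by $a(1-|\zeta|^2)$, where $\zeta$ is the amplitude of the critical mode. By (2), its center manifold equation is

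$$\dot\zeta=i\omega\zeta-\frac{c}{1+\tau c}|\zeta|^2\zeta+O(|\zeta|^5),\qquad c=\gamma+i\omega. \tag{19}$$

The cubic coefficient has negative real part.

Suppose $k_*=\lim k_1$. By Step 1, all solutions eventually stay near zero. By symmetry, $P_\Delta$ acts on its two-dimensional center manifold as $\zeta\mapsto\zeta\Phi(|\zeta|^2)$. By (19) and Step 2, $|\Phi|$ has negative slope, bounded away from zero, in a fixed neighborhood.

If $k\ge k_{\rm AD}$, then $|\Phi(0)|\le1$ and all small orbits tend to zero. If $k<k_{\rm AD}$, there is a unique small invariant circle, which attracts all small orbits outside the stable manifold of zero. It is a single-frequency solution by the commutation argument of Step 3.

Suppose $k_*=\lim k_2$. The critical multipliers of $\bar P_0$ are the limits of $e^{\pm i[\Delta T+(w_2-w_1)\tau]}$. Choose $T=\tau+O(1/\Delta)$, $T\ge\tau$, so that these limits are not roots of unity. The center manifold of $\bar P_0$ is the principal wave of oscillator 1 times the center manifold (19) of oscillator 2. The first Lyapunov coefficient is therefore negative.

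The continued multipliers are $e^{\lambda T}$ and $e^{\bar\lambda T}$, with $\lambda$ determined by (18). For $k\ge k_{\rm BS}$ their modulus is at most 1, so the wave attracts a fixed neighborhood $\mathcal U_1$.

By Step 1, any solution not attracted to the wave eventually stays in $\mathcal U_0$. It then approaches the center manifold at zero, where the preceding analysis of $\Phi$ applies to oscillator 2. Its limit is zero or a small single-frequency solution. Both inherit the unstable multiplier of oscillator 1. ∎

### 4.3. Equal excitation parameters

Let us verify the hypotheses for the values $\gamma=\tau=1$, $\theta=0.1\pi$, $\alpha_1=\alpha_2$ used in [4]. For $k\ge\min(k_1,k_2)$, the common gain $a=a_1=a_2$ satisfies

$$a\le\max_j\alpha_{\rm I}(\vartheta_j)\le\alpha_{\rm I}(\pi)<2.27 .$$

Hence $a<\alpha_{\rm II}(\vartheta_j)$, except when $|\vartheta_j|=\pi$ and $k=\min(k_1,k_2)$.

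It remains to check (3) for $a>3/2$. The numbers $|\vartheta_1|$ and $|\vartheta_2|$ differ by at most $0.2\pi$, so both are at least $\sqrt{a^2-1}+\arccos(1/a)-0.2\pi$. Since $\arccos(1/a)-\delta\ge1/(2a)$,

$$|\vartheta_j|-\delta\ge\sqrt{a^2-1}+\frac1{2a}-0.2\pi\ge a-0.68 .$$

The last step uses that $\sqrt{a^2-1}+1/(2a)-a$ increases, together with its value at $a=3/2$. Thus $\chi\le\max\{0,\,2.251-a\}$, and $a+0.88\chi<2.27$. Condition (3) holds whenever $a+0.88\chi\le2.37$, so it is satisfied.

Theorem 2 therefore covers the entire interior of the limiting band between $k_1$ and $k_2$, and the AD domain above it. For $\alpha_{1,2}=2.2$ it covers all initial data in $D^2$. Theorem 3 applies wherever $k_{1,2}>0$, away from the isolated values $\Delta\tau\in2\pi\mathbb Z$ and $|\vartheta_j|=\pi$.

The leader is the oscillator with the smaller $|\vartheta_j|$. Since $\cos\vartheta_1-\cos\vartheta_2=-2\sin\theta\,\sin(\Delta\tau/2)$, it changes at multiples of $2\pi/\tau$. This establishes the alternation observed in [4].

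The shift (17) takes both signs as $\Delta$ varies. At $\alpha_{1,2}=2.2$ and $\Delta=14$ its leading term is about $0.005$, while the limiting band width is about $0.05$. Such a shift is easily missed on a chart of regimes.

## 5. Conclusion

For a ring oscillator with a saturating amplifier and $\gamma\tau\ge1$, counting unstable modes determines the global dynamics up to the second threshold. With no unstable mode, all oscillations decay. With one, every solution that does not decay approaches the principal wave. The cubic amplifier obeys the same rule under condition (3).

For strongly detuned ensembles of admissible oscillators, AD and BS are global and occur exactly when zero or one partial oscillator, respectively, is active. For the pair studied in [4], the upper linear stability curve is the exact boundary of global AD. The lower curve is only an approximation to the BS boundary. The leading oscillator saturates the amplifier through which the other oscillator's signal returns, and this displaces the boundary by (17).

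The required mismatch $\Delta_0$ is not given explicitly. Delays with $\gamma\tau<1$, cubic oscillators violating (3), and small neighborhoods of the points where two modes reach threshold together are not covered.

## References

[1] N.M. Ryskin, A.M. Shigaev, Tech. Phys. 47 (2002) 795.

[2] M.V. Ivanchenko, G.V. Osipov, V.D. Shalfeev, J. Kurths, Physica D 189 (2004) 8.

[3] A.P. Kuznetsov, J.P. Roman, Physica D 238 (2009) 1499; arXiv:0805.1141.

[4] Y.P. Emelianova, V.V. Emelyanov, N.M. Ryskin, Synchronization of two coupled multimode oscillators with time-delayed feedback, arXiv:1401.6999 (2014).

[5] E.C. Levy, M. Horowitz, Phys. Rev. E 86 (2012) 066209.

[6] G.M. Hasan, A.B. Anwar, A. Banerjee, T.J. Hall, arXiv:2612.08399 (2026).

[7] S. Yanchuk, J. Sieber, arXiv:1306.3327 (2013).

[8] A.E.D. Barioni, A.N. Montanari, A.E. Motter, arXiv:2608.10076 (2026).

[9] V.A. Yakubovich, G.A. Leonov, A.Kh. Gelig, *Stability of Stationary Sets in Control Systems with Discontinuous Nonlinearities*, World Scientific, 2004.

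[10] M. Anikushin, A. Romanov, arXiv:2306.04716 (2023).

[11] G. Zames, P.L. Falb, SIAM J. Control 6 (1968) 89.

[12] M.G. Safonov, V.V. Kulkarni, Int. J. Robust Nonlinear Control 10 (2000) 1025.

[13] J.K. Hale, S.M. Verduyn Lunel, J. Integral Equations Appl. 2 (1990) 463.

[14] Yu. Nesterov, *Introductory Lectures on Convex Optimization*, Kluwer, 2004.

[15] G. Iooss, *Bifurcation of Maps and Applications*, North-Holland, 1979.

[16] Yu.A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed., Springer, 2004.
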